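\documentclass[11pt,a4paper]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Degree Thresholds for Matchings and Latin Squares in Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching in $S_n$ is a set of permutations no two of which agree anywhere,
and a matching of size $n$ is a Latin square. Cao and Zhang classified the
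largest families with no matching of size $s$; each of them misses some cosets
entirely. We determine the asymptotic threshold in the degree version of this
problem. If $n$ is large and $\cF\subseteq S_n$ contains a proportion
$1-e^{-s/n}+\eps$ of every $2$-coset, then $\cF$ has a matching of size $s$.
This holds for all $s\le n$, and $1-e^{-s/n}$ is best possible. For
$s\le n-n^{1-c}$ it suffices to impose the condition on $1$-cosets. The case
$s=n$ is a Dirac-type theorem for Latin squares, which we prove in a stronger
form: given any $n$ families, each containing a proportion $1-1/e+\eps$ of
every $2$-coset, some Latin square has its $i$th row in the $i$th family for
every $i$.
\end{abstract}

\section{Introduction}

The Erd\H{o}s Matching Conjecture~\cite{Erdos} predicts the largest size of a
family of $k$-subsets of $[N]$ with no $s$ pairwise disjoint members. After
work of Cao, Liu and Zhang~\cite{CLZ} and of Chi, Sun and Wang~\cite{CSW}, it
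was proved for all large $N$ by Iarovikova et al.~\cite{Iar}. Much of its
importance comes from its degree versions, which ask how large the minimum
degree of such a family can be~\cite{BDE,KOT}. For $s=N/k$ this is the Dirac
problem for perfect matchings in hypergraphs~\cite{RRS,HPS}. Alon, Frankl,
Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRS} related it, for fixed $k$,
to tail bounds for sums of independent random variables.

We study the degree problem for permutations. Regard $\sigma\in S_n$ as the
set of its $n$ \emph{cells} $(i,\sigma(i))$, and let $\nu(\cF)$ be the largest
number of pairwise disjoint members of $\cF\subseteq S_n$. A set of $n$
pairwise disjoint permutations is a \emph{Latin square}, and its members are
its \emph{rows}. A \emph{partial permutation} is a set of cells with distinct
positions and distinct values. A \emph{$t$-coset} consists of the $(n-t)!$
permutations containing a given partial permutation of size $t$.

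Averaging over Latin squares shows that $\nu(\cF)<s$ implies
\begin{equation}\label{eq:average}
   |\cF|/n!\le(s-1)/n .
\end{equation}
For $s=2$ this is due to Deza and Frankl~\cite{DF}, and the equality cases to
Cameron and Ku~\cite{CK} and Larose and Malvenuto~\cite{LM}. Inozemtsev,
Kolupaev and Kupavskii~\cite{IKK} found the equality cases, and a
Hilton--Milner theorem, for $s\le n/(2^{17}\log n)$. Cao and Zhang~\cite{CZ}
then showed for all $2\le s\le n$ that equality holds only for
$\{\sigma:\sigma(i)\in J\}$ with $|J|=s-1$ and for the families of inverses of
these.

These extremal families depend on one position or one value, and they miss
some $1$-cosets entirely. To exclude such degenerate behaviour, define the
\emph{minimum $t$-degree}
\[
   \delta_t(\cF)=\min\bigl\{|\cF\cap T|/(n-t)!:\ T\text{ is a $t$-coset}\bigr\}.
\]
Then $|\cF|/n!\ge\delta_1(\cF)\ge\delta_2(\cF)\ge\cdots$. A natural example is
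\[
   \cE_{n,s}=\{\sigma\in S_n:\sigma(i)=i\text{ for some }i<s\}.
\]
Every member contains one of $s-1$ fixed cells, so $\nu(\cE_{n,s})<s$. Fixing
$t$ cells excludes at most $2t$ of those cells, and inclusion--exclusion gives
\begin{equation}\label{eq:example}
   \delta_t(\cE_{n,s})=1-e^{-s/n}+o(1)\qquad\text{for }t=o(n),
\end{equation}
uniformly in $s$. To our knowledge, the only upper bound available for $s$
linear in $n$ was \eqref{eq:average}, which for Latin squares is $1-1/n$. Our
first theorem shows that the example is asymptotically optimal.

\begin{theorem}\label{thm:degree}
For every $\eps>0$ there is $n_0$ such that the following holds for
$n\ge n_0$ and $1\le s\le n$. If $\cF\subseteq S_n$ satisfies $\nu(\cF)<s$,
then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta_2(\cF)<1-e^{-s/n}+\eps$;
\item $\delta_1(\cF)<1-e^{-s/n}+\eps$, provided that $s\le n-n^{1-1/2000}$.
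\end{enumerate}
\end{theorem}

Thus the minimum $t$-degree threshold for a matching of size $s$ is
$1-e^{-s/n}+o(1)$ for all $s\le n$ and all $2\le t=o(n)$. For $t=1$ we do not
reach the last $n^{1-1/2000}$ values of $s$; see Section~5.

The main case is $s=n$, where every cell must be covered exactly once. Our
second theorem treats it and allows a different family for each row. The
families need have no structure of any kind.

\begin{theorem}\label{thm:latin}
For every $\eps>0$ there is $n_0$ such that the following holds for
$n\ge n_0$. If $\cF_1,\ldots,\cF_n\subseteq S_n$ satisfy
\[
   \delta_2(\cF_i)\ge1-1/e+\eps\qquad(i\in[n]),
\]
then there is a Latin square $\{\sigma_1,\ldots,\sigma_n\}$ with
$\sigma_i\in\cF_i$ for every $i$.
\end{theorem}

The case $s=n$ of~\cite{CZ} says that the smallest families meeting every
Latin square are the $1$-cosets. Passing to complements in
Theorem~\ref{thm:latin} and \eqref{eq:example} gives a statement about all such
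families.

\begin{corollary}
A family that meets every Latin square of order $n$ contains a proportion at
least $1/e-o(1)$ of some $2$-coset. The constant $1/e$ is best possible.
\end{corollary}

In hypergraph terms, we seek a perfect matching with edges of size $n$ on only
$n^2$ vertices, so results for fixed uniformity do not apply. We cut the cells
into random blocks, choose a Latin square on each block, and join the rows of
these smaller squares by hypergraph matchings. The difficulty is that one short
row may already have no extension in $\cF$. We show that, outside a rare event,
the proportion of good extensions of a short row is determined by two of its
cells. The remaining bad rows are then removed recursively.

The block construction is a special case of Wilson's construction of Latin
squares~\cite{Wilson}. Section~2.2 adapts the absorbing method of
\cite{RRS,HPS} and the fractional approach of~\cite{AFHRS} to growing
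uniformity. Feige's inequality was applied to degree thresholds by Ferber and
Jain~\cite{FJ}; we use its sharp form, proved by Fu, Han, Wang, Yan, Zhang and
Zhou~\cite{Fu}.

Section~2 describes the block construction and the hypergraph results.
Section~3 studies random blocks and removes the bad rows. Section~4 proves
Theorems~\ref{thm:latin} and~\ref{thm:degree}, and Section~5 discusses what
remains open.

\section{The reduction to a hypergraph problem}

Throughout, $n$ is sufficiently large, and implied constants may depend on
quantities declared fixed. An event holds \emph{with overwhelming probability}
(w.o.p.) if it fails with probability $O(n^{-a})$ for every fixed $a$,
uniformly in the other parameters. We freely intersect polynomially many such
events.

\subsection{Blocks and frames}

A \emph{block} of order $m$ is a set of cells $B=P\times Q$ with $|P|=|Q|=m$.
Blocks are \emph{separated} if no two share a position or a value. A
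permutation $\sigma$ \emph{respects} $B$ if $\sigma(P)=Q$. A \emph{Latin square
on $B$} is a partition of $B$ into $m$ bijections $P\to Q$, called its rows.

Let $A$ be a block of order $kq+r$, where $k$ is odd and $0\le r<k$. A
\emph{$k$-frame} on $A$ is a partition of its positions into $q$-sets $P_a$
$(a\in\mathbb Z_k)$ and single points $u_1,\ldots,u_r$, together with a
partition of its values into $q$-sets $Q_b$ $(b\in\mathbb Z_k)$ and single
points $v_1,\ldots,v_r$. The blocks of the frame are
\[
   B_{ab}=
   \begin{cases}
      (P_a\cup\{u_i\})\times(Q_b\cup\{v_i\})&\text{if }a+b=i\in\{1,\ldots,r\},\\
      P_a\times Q_b&\text{otherwise.}
   \end{cases}
\]
In the first case $(u_i,v_i)$ is the \emph{corner} of $B_{ab}$. A \emph{class}
consists of the $k$ blocks with a given value of $b-a$. Since $k$ is odd, the
blocks of a class have distinct values of $a+b$. They are therefore separated,
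and they use all positions and values of $A$.

Suppose that a Latin square is given on every $B_{ab}$. The row through the
corner, if there is one, is the \emph{corner row}. The other $q$ rows are
\emph{ordinary}. For $1\le i\le r$, the $i$th \emph{extra row} is the union of
\[
   z_i=\{(u_j,v_{j+i}):1\le j\le r\}\qquad\text{(subscripts modulo $r$)}
\]
and the corner rows of the blocks with $a+b=i$, each with its corner removed.

\begin{lemma}\label{lem:frame}
In each class, partition the ordinary rows into $q$ tuples, each containing one
row from every block of the class. The unions of these $kq$ tuples and the $r$
extra rows form a Latin square on $A$.
\end{lemma}

\begin{proof}
Each of these $kq+r$ sets is a bijection, so it suffices to show that every
cell is covered. The sets $z_i$ cover the cells $(u_j,v_{j'})$. Every other
cell is a non-corner cell of some $B_{ab}$, and is covered by the row of that
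block which contains it.
\end{proof}

In a uniformly random frame, the blocks of any one class form a uniformly
random sequence of separated blocks of the given orders. Moreover, given a
block that has a corner, the corner is a uniformly random cell of that block.

\subsection{Perfect matchings in partite hypergraphs}

Let $H\subseteq V_1\times\cdots\times V_k$, where $|V_j|=q$. The \emph{degree}
of $v\in V_j$ is the proportion of tuples $y\in\prod_{i\ne j}V_i$ with
$vy\in H$. We use the following sharp form of an inequality of
Feige~\cite{Feige}. It is also a case of Samuels' conjecture; see the account
in~\cite[Section~1]{Iar}.

\begin{theorem}[Fu--Han--Wang--Yan--Zhang--Zhou~\cite{Fu}]\label{thm:feige}
If $X_1,\ldots,X_m$ are independent nonnegative random variables of mean $1$,
then $\Pp(X_1+\cdots+X_m\ge m+1)\le1-1/e$.
\end{theorem}

\begin{lemma}\label{lem:fractional}
If every degree in $H$ exceeds $1-1/e$, then some probability distribution on
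$H$ has uniform marginals on all the $V_j$.
\end{lemma}

\begin{proof}
Otherwise, a separating hyperplane gives functions $g_j:V_j\to\mathbb R$ of
mean zero such that $\sum_jg_j(y_j)>0$ for every $y\in H$. Let $-b<0$ be the
least value of any $g_j$, attained, say, at $v\in V_k$. For uniformly random
$y_1,\ldots,y_{k-1}$, the variables $X_j=1+g_j(y_j)/b$ are independent and
nonnegative with mean $1$. If $(y_1,\ldots,y_{k-1},v)\in H$, then
$X_1+\cdots+X_{k-1}>k$. By Theorem~\ref{thm:feige}, the degree of $v$ is at
most $1-1/e$, a contradiction.
\end{proof}

In the rest of this subsection, $q\le n$ and $n^c\le k\le q^{1/20}$ for a fixed
$c>0$. Let $H\subseteq H_0\subseteq\prod_jV_j$. A set of tuples \emph{absorbs}
$x\in\prod_jV_j$ if it contains distinct $y^1,\ldots,y^k\in H_0$ such that
$(y^1_1,\ldots,y^k_k)\in H$ and, for each $j$, replacing the $j$th coordinate
of $y^j$ by $x_j$ gives a member of $H$. If $x,y^1,\ldots,y^k$ are disjoint,
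these $k+1$ members of $H$ cover exactly their vertices.

\begin{lemma}\label{lem:absorb}
Fix $\theta>0$. Suppose that, for all $j$ and all $u,v\in V_j$, a proportion at
least $\theta$ of the tuples $y\in\prod_{i\ne j}V_i$ satisfy $uy\in H$ and
$vy\in H_0$. Let $q^{9/10}\le q'\le q$, and let $\cM$ be a uniformly random
sequence of $q'$ disjoint tuples. Cut $\cM$ into groups of
$k\lfloor\sqrt k\rfloor$ consecutive tuples, ignoring any remainder. Then
w.o.p.\ every $x\in\prod_jV_j$ is absorbed by at least $2q'/k^2$ groups.
\end{lemma}

\begin{proof}
Fix $x$. The law of one group is within $k^4/q$ in total variation of that of
independent uniform tuples, so first consider independent tuples. Allot
$\lfloor\sqrt k\rfloor$ of them to each $j$. Call a tuple $y$ allotted to $j$
eligible if $y\in H_0$ and replacing $y_j$ by $x_j$ gives a member of $H$.
Given $y_j$, this has probability at least $\theta$. Reject eligible tuples at
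random so that the probability of acceptance is exactly $\theta$, whatever the
value of $y_j$.

With probability at least $1-k(1-\theta)^{\lfloor\sqrt k\rfloor}=1-o(1)$, every
$j$ has an accepted tuple; let $y^j$ be the first. Conditional on this event,
$(y^1_1,\ldots,y^k_k)$ is uniform, and so lies in $H$ with probability at least
$\theta$.

Hence the expected number of groups absorbing $x$ is at least
$(\theta-o(1))q'/k^{3/2}$. Exchanging two vertices in the same part affects at
most two groups. Expose the $kq'$ vertices of $\cM$ one at a time. By Azuma's
inequality, fewer than $2q'/k^2$ groups absorb $x$ with probability
$\exp(-\Omega(q'/k^4))$. Take a union bound over the $q^k$ choices of $x$.
\end{proof}

\begin{proposition}\label{prop:perfect}
Fix $\eps>0$. If every degree in $H$ is at least $1-1/e+\eps$, then $H$ has a
perfect matching.
\end{proposition}

\begin{proof}
Since $2(1-1/e)-1>1/4$, Lemma~\ref{lem:absorb} applies with $H_0=H$,
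$\theta=1/4$ and $q'=\lceil q^{9/10}\rceil$. Fix $\cM$ as in its conclusion and
delete the vertices of $\cM\cap H$. This changes each degree by
$O(kq'/q)=o(1)$.

Now repeatedly choose an edge $y$ from the distribution that
Lemma~\ref{lem:fractional} gives for the current hypergraph, and delete its
vertices. Stop when the parts have size $\lceil\sqrt q\rceil$ or some degree is
at most $1-1/e$. Suppose that the parts have size $m$, with uniform measures
$\pi_j$. One step replaces $\pi_j$ by
\[
   \pi_j+\frac{\pi_j-\mathbf 1_{y_j}}{m-1}.
\]
The degree of a vertex is multilinear in the measures on the other parts. Its
change is therefore a linear term of size $O(k/m)$ plus an error $O(k^2/m^2)$.
The linear term has conditional mean zero, because $y$ has uniform marginals.
Since $\sum_{m\ge\sqrt q}k^2/m^2=O(q^{-2/5})$, Azuma's inequality shows that
w.o.p.\ all degrees change by $o(1)$ during the whole process.

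Thus the process can be continued until the parts have size
$\lceil\sqrt q\rceil\le q'/k^2$. Partition the remaining vertices into tuples
and absorb them using distinct groups.
\end{proof}

\section{Random blocks}

\subsection{Conditioning on blocks}

\begin{lemma}\label{lem:blocks}
Fix $c>0$. Let $m\le n$, let $h:S_m\to[0,1]$, and let $B_1,\ldots,B_j$ be
uniformly random separated blocks of prescribed orders $q$ or $q+1$, where
$q\ge n^c$. Suppose that they use either all positions or at most half of them.
Put $\phi=\E[h(\sigma)\mid\sigma\text{ respects }B_1,\ldots,B_j]$, a function
of the blocks. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Var\phi=O((\log n)/q)$;
\item w.o.p.\ $|\phi-\E h|\le jq^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider one block $P\times Q$, of any order $\ell<m$. The functions on
$\binom{[m]}\ell$ decompose into distinct irreducible $S_m$-modules $W_d$,
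$0\le d\le\min\{\ell,m-\ell\}$. The members of $W_d$ are polynomials of degree
$d$ in the indicator variables, and for $d\ge1$ and large $m$,
\[
   \dim W_d=\binom md-\binom m{d-1}\ge\max\Bigl\{m-1,\ \frac1m\binom md\Bigr\}.
\]
The map $h\mapsto\phi$ commutes with left and right translation. Its composite
with its adjoint is convolution with the average, over $P$, of the uniform
measure on the stabilizer of $P$. On the isotypic component of an irreducible
module $W$, this convolution is the scalar
$\dim W^{\mathrm{Stab}(P)}/\dim W$, which is $1/\dim W_d$ if $W=W_d$ and is $0$
otherwise. Hence there is an orthogonal decomposition
\begin{equation}\label{eq:spectral}
   \phi=\E h+\sum_{d\ge1}\phi_d,\qquad
   \phi_d\in W_d\otimes W_d,\qquad
   \|\phi_d\|_2^2=\frac{\|h_d\|_2^2}{\dim W_d},
\end{equation}
where $h_d$ is the $W_d$-isotypic component of $h$. In particular,
$\Var\phi\le(\Var h)/(m-1)$.

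To prove (i), generate the blocks in $O(\log n)$ rounds. In each round, some of
the current blocks are split into two separated blocks, independently of each
other. A tensor product of mean-preserving operators contracts mean-zero
functions in $L^2$ by the largest of the individual factors. So each round
contributes at most $1/(q-1)$ to the variance of the resulting martingale.

For (ii), take one block with $m/4\le\ell\le3m/4$. For fixed $d_0$ and $a\ge2$,
every polynomial $g$ of degree at most $d_0$ on $\binom{[m]}\ell$ satisfies
$\|g\|_a=O(\|g\|_2)$; this is hypercontractivity on the slice
\cite{LY,Filmus}. Apply it in each of the two variables, using Minkowski's
inequality. By \eqref{eq:spectral},
\[
   \Bigl\|\sum_{1\le d\le d_0}\phi_d\Bigr\|_a=O(m^{-1/2}),
   \qquad
   \Bigl\|\sum_{d>d_0}\phi_d\Bigr\|_2^2=O(m^{-d_0}).
\]
As $a$ and $d_0$ are arbitrary, w.o.p.\ $|\phi-\E h|\le m^{-1/3}$.

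If $q\le\ell<m/4$, generate the block as the last of a nested sequence of
random blocks whose successive orders have ratios in $[1/4,3/4]$. The
expectation of $h$ conditional on respecting all of them is w.o.p.\
$\E h+O(\ell^{-1/3})$. Averaging over the intermediate blocks, we get
$|\phi-\E h|\le\ell^{-1/4}$ w.o.p.

Finally, expose $B_1,\ldots,B_j$ in turn. At each step apply the one-block
estimate on the unused positions and values, with $h$ averaged over the earlier
blocks. A block that uses everything that remains causes no change.
\end{proof}

\subsection{A random Latin square}

From now on, fix odd integers
\[
   K\sim n^{1/500},\qquad k\sim n^{1/5000},\qquad k_0\sim n^{1/30}.
\]
For each block $B$ of order at least $n^{1/5}$, we define a random Latin square
$\Lambda_B$ on $B$.
\begin{itemize}
\item If the order is less than $n^{1/4}$, call $B$ a \emph{leaf}. Choose a
uniformly random $k_0$-frame and independent uniformly random Latin squares on
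its blocks.
\item Otherwise, choose a uniformly random $k$-frame. Its blocks $B'$ are the
\emph{children} of $B$; choose the squares $\Lambda_{B'}$ independently.
\end{itemize}
In both cases apply Lemma~\ref{lem:frame}, with an independent uniformly random
partition into tuples in each class.

The recursion has bounded depth. We write $\omega_B$ for all the random choices
used, recorded relative to the natural orders of the positions and values of
$B$. The law of $\Lambda_B$ is invariant under relabelling positions and
values. Hence a random row of $\Lambda_B$ is a uniform bijection, and so is any
specified extra row. The row through a given cell is uniform among the
bijections containing that cell.

\begin{lemma}\label{lem:sampler}
Let $h$ be a $[0,1]$-valued function on the bijections of $B$. Then w.o.p.\ the
mean of $h$ over the rows of $\Lambda_B$ is within $n^{-1/200}$ of $\E h$.
\end{lemma}

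\begin{proof}
Let $B$ be a leaf, so that the blocks of its frame have order
$q=\Omega(n^{1/6})$ or $q+1$. Given the frame, the means of $h$ over the rows
arising from the $k_0$ classes are independent. The conditional expectation of
each is within $k_0/q$ of the mean of $h$ over the bijections respecting the
blocks of that class. By Lemma~\ref{lem:blocks}, the latter is w.o.p.\
$\E h+O(n^{-1/120})$. Hoeffding's inequality bounds the remaining fluctuation
by $k_0^{-1/3}$ w.o.p., and the extra rows contribute $O(1/q)$. So the error
for a leaf is $O(n^{-1/120})$.

Now suppose that $B$ has children, of orders $q$ or $q+1$, for which the error
is w.o.p.\ at most $\eta$. For each class take the mean of $h$ over the product
of the squares of its blocks, and let $Z$ be the average of these $k$ means.
The expectation of $Z$ given the frame is w.o.p.\ within $kq^{-1/4}$ of $\E h$,
by Lemma~\ref{lem:blocks}.

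Expose the $k^2$ squares one at a time. Each changes the conditional
expectation of $Z$ by at most $\eta/k$ w.o.p., and always by at most $1$.
Azuma's inequality, applied to the truncated increments, bounds the total
change by $\eta\log n$ w.o.p. Corner rows and extra rows account for an error
$O(k/q)$. Another application of Azuma's inequality bounds the effect of the
random partitions into tuples by $\sqrt{k/q}\,\log n$ w.o.p.

The error for $B$ is thus at most $\eta\log n+n^{-1/30}$. Since the depth is
bounded, the lemma follows.
\end{proof}

We shall use Lemma~\ref{lem:sampler} in the following form. Let
$B_1,\ldots,B_j$ be fixed separated blocks, with $j\le K$, and let $h$ be a
$[0,1]$-valued function of a tuple of bijections on them. Replacing one uniform
bijection at a time by a random row gives, w.o.p.,
\begin{equation}\label{eq:product}
   \bigl|\text{mean of $h$ over }\Lambda_{B_1}\times\cdots\times\Lambda_{B_j}
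      -\E h\bigr|\le Kn^{-1/200}=o(1).
\end{equation}
The same argument works if the $\omega_{B_i}$ are independent and each has
density at most $2$ with respect to its original law.

\subsection{Partial permutations with few extensions}

For $f:S_n\to[0,1]$ and a partial permutation $x$, put
\[
   p(x)=p_f(x)=\E[f(\sigma)\mid x\subseteq\sigma].
\]
We show that if $p$ is large on all partial permutations of size $t$, then it
is rarely small on much larger ones. We begin with product spaces.

\begin{lemma}\label{lem:product}
Fix $t\in\{1,2\}$ and $\eps>0$. Let $G$ be a $[0,1]$-valued function of
independent variables $X_1,\ldots,X_M$, and put $G_I=\E[G\mid X_i,\ i\in I]$.
Let $J$ be an independent uniformly random $D$-subset of $[M]$, where
$D\le M/2$. With probability $1-O(D^{18}M^{-t-1})$, there is $I\subseteq J$
with $|I|\le t$ and $|G_J-G_I|\le\eps$.
\end{lemma}

\begin{proof}
Let $\E_i$ denote averaging over $X_i$. In the orthogonal Hoeffding
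decomposition,
\[
   G^S=\prod_{i\in S}(1-\E_i)\prod_{i\notin S}\E_i\,G,
   \qquad G_I=\sum_{S\subseteq I}G^S .
\]
The sum of the $G^S$ with $S\subseteq J$ and $|S|>t$ has second moment at most
$(D/M)^{t+1}$. By Chebyshev's inequality, we may assume that its absolute value
is at most $\eps/2$.

Call $S\subseteq J$ \emph{large} if $1\le|S|\le t$ and $|G^S|>\eps/(2D^t)$. If
the union $I$ of the large sets has size at most $t$, then
$|G_J-G_I|\le\eps$. Otherwise there is a sequence of at most $t+1$ large sets,
each containing an element not in the earlier ones, whose union has size at
least $t+1$.

List $J$ in random order. There are $O(D^6)$ possibilities for the places that
such a sequence occupies in the list; fix one. Expose the indices and variables
of its sets in turn. Write the next set as $S\cup T$, where $S$ has already
been exposed and $T$ is new. Given the variables in $S$, the term
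$G^{S\cup T}$ is the component indexed by $T$ of the bounded function
$\prod_{i\in S}(1-\E_i)G$ of the other variables. The squared norms of these
components have bounded sum, and $T$ is uniform among $\Omega(M^{|T|})$ sets.
So $S\cup T$ is large with conditional probability $O(D^4M^{-|T|})$.
Multiplying these bounds and summing over the choices of places proves the
lemma.
\end{proof}

\begin{proposition}\label{prop:rare}
Fix $t\in\{1,2\}$ and $c,\eps>0$. Suppose that $p(y)\ge\gamma$ whenever
$|y|=t$. If $x$ is a uniformly random partial permutation of size
$\ell\le n^{1-c}$, then
\[
   \Pp\bigl(p(x)<\gamma-\eps\bigr)=O\bigl((\ell/n)^{t+1/2}\bigr).
\]
\end{proposition}

\begin{proof}
By averaging, $p(y)\ge\gamma$ whenever $|y|\le t$. Denote the probability in
the statement by $F(\ell,\eps)$. If $x'$ is a random extension of $x$, then
$\E[p(x')\mid x]=p(x)$. Markov's inequality therefore gives
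\begin{equation}\label{eq:monotone}
   F(\ell,\eps)\le(2/\eps)\,F(\ell',\eps/2)\qquad(\ell\le\ell').
\end{equation}
Choose an even integer $D\sim n^{c/400}$ and put $w_j=(D/2)^j$. We prove by
induction on $j\ge6$ that, for every fixed $\eps>0$,
\begin{equation}\label{eq:induction}
   F(2w_j,\eps)=O\bigl(D^{130}(w_j/n)^{t+1}\bigr)
   \qquad\text{as long as }w_j\le n^{1-c/2}.
\end{equation}
Only boundedly many $j$ are involved. This suffices: any $\ell\ge1$ can be
rounded up to some $2w_j\le D^6\ell$ using \eqref{eq:monotone}, and
$D^{148}\le(n/\ell)^{1/2}$.

\emph{The base case.} Let $\ell=2w_6\le D^6$ and $M=\lfloor n/D^7\rfloor$. To
\emph{impose} the cell $(a,b)$ on a permutation $\sigma$ is to exchange the
values $\sigma(a)$ and $b$. Let $X_1,\ldots,X_M$ be independent uniform cells.
Let $G$ be the expected value of $f$ after they are imposed, in order, on a
uniformly random permutation.

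Suppose that $\sigma$ is uniform on the coset of a partial permutation $y$.
Imposing a cell that shares no position or value with $y$ makes $\sigma$
uniform on the corresponding smaller coset. Imposing a uniformly random such
cell therefore leaves the law of $\sigma$ unchanged. An unrestricted randomcell shares a position or value with $y$ with probability at most $2|y|/n$. It
follows that, if $|I|\le\ell$ and the cells $X_I$ form a partial permutation of
size $|I|$, then
\[
   |G_I-p(X_I)|\le2\ell M/n=o(1).
\]
For a random $\ell$-set $J$, the cells $X_J$ form such a partial permutation
with probability $1-o(1)$, and it is then uniformly distributed.
Lemma~\ref{lem:product} gives
$F(\ell,\eps)=O(\ell^{18}M^{-t-1})=O(D^{129}n^{-t-1})$.

\emph{The induction step.} Put $w=w_j\ge D^5$ and $M=\lfloor n/(2w)\rfloor$.
Choose $M$ uniformly random separated blocks of order $w$, a uniform bijection
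$x_i$ on the $i$th block for each $i$, and a random $D$-set $J\subseteq[M]$.
Write $x_I=\bigcup_{i\in I}x_i$. Then $x_J$ is a uniform partial permutation of
size $Dw=2w_{j+1}$. Given the blocks, $G=p(x_{[M]})$ is a function of
independent variables, and
\[
   G_I=\E[f(\sigma)\mid x_I\subseteq\sigma,\ \sigma\text{ respects all $M$ blocks}].
\]
Define $\widetilde G_I$ in the same way, but require $\sigma$ to respect only
the blocks indexed by $J$. We consider $I=J$ and the sets $I\subseteq J$ with
$|I|\le t$. By Lemma~\ref{lem:blocks}(ii), w.o.p.\ all of them satisfy
\[
   |\widetilde G_I-p(x_I)|\le Dw^{-1/4}=o(1).
\]
Given $J$ and $(x_i)_{i\in J}$, the variable $G_I$ has mean $\widetilde G_I$
and, by Lemma~\ref{lem:blocks}(i), variance $O((\log n)/w)$. So with
conditional probability at least $1/2$, all $O(D^2)$ of the $G_I$ are within
$\eps/10$ of their means.

Consider the event that $|p(x_J)-p(x_I)|>\eps/2$ for every $I\subseteq J$ with
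$|I|\le t$. Suppose that it occurs and that the estimates for the
$\widetilde G_I$ hold. Then, with conditional probability at least $1/2$, the
conclusion of Lemma~\ref{lem:product} fails with $\eps/4$ in place of $\eps$.
Hence this event has probability $O(D^{18}M^{-t-1})$.

Outside this event, $p(x_J)<\gamma-\eps$ implies $p(x_I)<\gamma-\eps/2$ for one
of at most $D^t$ nonempty sets $I$, and $|x_I|\le2w$. By \eqref{eq:monotone},
\[
   F(2w_{j+1},\eps)
      =O\bigl(D^tF(2w_j,\eps/4)+D^{18}(w_j/n)^{t+1}\bigr).
\]
Since $w_{j+1}=Dw_j/2$, this proves \eqref{eq:induction} for $j+1$.
\end{proof}

\subsection{Removing the bad rows}

\begin{proposition}\label{prop:repair}
Fix $\eps>0$, and suppose that $p(y)\ge\gamma$ whenever $|y|=2$. Let $B$ be a
uniformly random block of order $m\sim n/K$, independent of $\omega_B$. There
is a Latin square $L_B$ on $B$, determined by $f$, $B$ and $\omega_B$, such
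that
\begin{align*}
   \Pp\bigl(p(x)<\gamma-\eps/2\text{ for some }x\in L_B\bigr)&=O(K^{-11/5}),\\
   \E|L_B\setminus\Lambda_B|&=O(mK^{-12/5}).
\end{align*}
\end{proposition}

\begin{proof}
Consider the tree formed by $B$ and its descendants, with $B$ at depth $1$. Put
$\rho_d=1/(Kk^{d-1})$. There are at most $K^{-2}\rho_d^{-2}$ blocks at depth
$d$. Each is a uniformly random block of order $(1+o(1))\rho_dn$. Call a
bijection $x$ on a block at depth $d$ \emph{safe} if
\[
   p(x)\ge\gamma-2^{-d}\eps .
\]
By Proposition~\ref{prop:rare}, a uniform bijection on such a block is unsafe
with probability $O(\rho_d^{5/2})$.

\emph{The construction.} We define $L_A$ for every block $A$ of the tree,
starting from the leaves. It will depend only on $f$, the depth, $A$ and
$\omega_A$. For a leaf, let $L_A=\Lambda_A$.

Otherwise, for each child $A'$, pair the rows of $\Lambda_{A'}$ with those of
$L_{A'}$, fixing common rows and pairing the corner rows with each other.
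Substitute the new rows into the construction of $\Lambda_A$. In each class,
this gives a uniformly random partition of the new ordinary rows into tuples.
If all tuples of the class can be given safe unions by rearranging at most
$k+1$ times as many tuples as are unsafe, do so according to a fixed rule.
Lemma~\ref{lem:frame} then gives $L_A$.

\emph{The number of changes.} Put $N_A=|L_A\setminus\Lambda_A|$. Let $U_A$ be
the number of unsafe rows of $\Lambda_A$ plus the sum of $N_{A'}$ over the
children of $A$. At most $U_A$ rows are unsafe after the substitution, so
$N_A\le(k+2)U_A$. We claim that, at depth $d$,
\begin{equation}\label{eq:changes}
   \E U_A=O(n\rho_d^{7/2}).
\end{equation}
The unsafe rows of $\Lambda_A$ contribute $O(n\rho_d^{7/2})$. By induction, the
children contribute $O(k^2\cdot k\cdot n(\rho_d/k)^{7/2})$, which is smaller.
At depth $1$, \eqref{eq:changes} gives
$\E N_B=O(kmK^{-5/2})=O(mK^{-12/5})$.

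\emph{The probability of failure.} We say that a leaf $A$ \emph{fails} if
$U_A>0$. Leaves have $\rho_d=O(n^{-3/4})$. By \eqref{eq:changes}, the
probability that some leaf fails is at most
\[
   \sum_dK^{-2}\rho_d^{-2}\cdot O(n\rho_d^{7/2})=O(K^{-2}n^{-1/8}),
\]
where the sum is over the depths that contain leaves.

Now let $A$ be a block at depth $d$ whose children have orders $q$ or $q+1$. We
say that $A$ \emph{fails} if one of the following occurs:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U_A>q/k^2$;
\item an extra row of $\Lambda_A$ is unsafe;
\item the corner rows of $L_{A'}$ and $\Lambda_{A'}$ differ for some child
$A'$;
\item for some child $A'$ and some $x\in L_{A'}$, the mean of $p(x\cup y)$ is
less than $p(x)-2^{-d-3}\eps$, where $y$ ranges over the product of the squares
$\Lambda$ on the other blocks in the class of $A'$.
\end{enumerate}
Event (a) has probability $O(k^3\rho_d^{5/2})$ by \eqref{eq:changes}, and (b)
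has probability $O(k\rho_d^{5/2})$. Given $A'$ and $\omega_{A'}$, the corner is
a uniformly random cell of $A'$. So (c) has probability at most
$\E U_A/q=O(k\rho_d^{5/2})$.

For (d), condition on $A'$ and $\omega_{A'}$, which determine $L_{A'}$. The
other blocks of the class are uniformly random separated blocks on the
positions and values of $[n]\times[n]$ not used by $A'$. By
Lemma~\ref{lem:blocks}(ii) and \eqref{eq:product}, w.o.p.\ the mean in (d) is
$p(x)+o(1)$ for every $x\in L_{A'}$.

Summing over the tree, the probability that any block fails is
$O(K^{-2}k^3K^{-1/2})=O(K^{-11/5})$.

\emph{Safety of all rows.} Suppose that all rows of all $L_{A'}$ are safe and
that $A$ does not fail. By (b) and (c), the extra rows of $L_A$ are safe. Fix a
class. Let $H$ consist of the tuples of ordinary rows of its squares $L_{A'}$
whose union is safe.

By (a), replacing the other squares $\Lambda$ in (d) by the ordinary rows of
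the new squares changes the mean by $O((U_A+k)/q)=o(1)$. For every vertex $x$
of $H$, the mean of $p(x\cup y)$ is therefore at least
$\gamma-2^{-d}\eps+2^{-d-2}\eps$. Since $p\le1$, every degree in $H$ is at
least $2^{-d-2}\eps$.

The random partition into tuples is independent of $H$. Apply
Lemma~\ref{lem:absorb} to it, with $q'=q$ and with $H_0$ the set of all tuples.
W.o.p.\ every tuple is absorbed by at least $2q/k^2$ groups. By (a), at most
$q/k^2$ tuples of the partition are unsafe. They can therefore be absorbed by
distinct groups that contain no unsafe tuple, at a cost of $k+1$ tuples each.
So the rearrangement in the construction takes place, and all rows of $L_A$ are
safe.

By induction from the leaves, all rows of $L_B$ are safe with probability
$1-O(K^{-11/5})$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:latin}}

\begin{proof}
Put $\gamma=1-1/e+\eps$, and write $n=Kq+r$ with $0\le r<K$. Choose a uniformly
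random $K$-frame $\Phi$ on $[n]\times[n]$, and independent $\omega_B$ for its
blocks. Distribute the indices in $[n]$ in a fixed way, giving a $q$-set $I_a$
to each class $a$ and one index to each extra row. Put
\[
   f_a=\frac1q\sum_{i\in I_a}\mathbf1_{\cF_i}.
\]
For each block $B$ of class $a$, let $L_B$ be given by
Proposition~\ref{prop:repair} with $f=f_a$.

We first deal with the extra rows. Let $E_i$ be the event that the $i$th extra
row formed from the squares $\Lambda_B$ belongs to the family with its assigned
index. Given $\Phi$, this row is uniform among the permutations that contain
$z_i$ and respect the blocks $P_b\times Q_{i-b}$, $b\in\mathbb Z_K$. Apply
Proposition~\ref{prop:rare} to $z_i$, and then Lemma~\ref{lem:blocks}(ii) to
these blocks. Since $\gamma>1/2$, with probability $1-o(1)$ the frame satisfies
\begin{equation}\label{eq:extra}
   \Pp(E_i\mid\Phi)\ge1/2\qquad(1\le i\le r).
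\end{equation}

Define a new measure $\Pp^*$ as follows. Choose $\Phi$ conditional on
\eqref{eq:extra}, and then choose the $\omega_B$ conditional on
$E_1,\ldots,E_r$. Different $E_i$ involve disjoint sets of blocks, and each
$E_i$ involves exactly one block from each class. Thus, under $\Pp^*$ and given
$\Phi$, the $\omega_B$ in any one class remain independent, and each has
density at most $2$ with respect to its original law. Also, for each $B$, the
law of $(\Phi,\omega_B)$ has density at most $3$ with respect to its original
law.

We claim that the following hold with $\Pp^*$-probability $1-o(1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every row $x$ of every $L_B$ in class $a$ satisfies
$p_{f_a}(x)\ge\gamma-\eps/2$.
\item We have $\sum_B|L_B\setminus\Lambda_B|\le qK^{-1/5}$, and each $L_B$ has
the same corner row as $\Lambda_B$.
\item For every such $x$, the mean of $f_a(x\cup y)$ is $p_{f_a}(x)+o(1)$,
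where $y$ ranges over the product of the other squares $\Lambda$ in the class.
For every $i\in I_a$, the mean of $\mathbf1_{\cF_i}$ over the product of all
squares $\Lambda$ in the class is $|\cF_i|/n!+o(1)$.
\end{enumerate}
For (a) and (b), sum the bounds of Proposition~\ref{prop:repair} over the $K^2$
blocks and apply Markov's inequality. Under the original measure, the corner
row of $B$ changes with probability at most $\E|L_B\setminus\Lambda_B|/q$. Each
quantity summed here depends only on $\Phi$ and one $\omega_B$, so passing to
$\Pp^*$ costs at most a factor $3$.

For (c), first take the mean over uniform bijections on the relevant blocks. By
Lemma~\ref{lem:blocks}(ii), this mean has the stated value w.o.p. That event
again depends only on $\Phi$ and at most one $\omega_B$, so it also holds
w.o.p.\ under $\Pp^*$. Then apply \eqref{eq:product} conditionally on $\Phi$
and that $\omega_B$.

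Fix an outcome satisfying (a)--(c). For each class $a$, form a
$(K+1)$-partite hypergraph whose parts are $I_a$ and the sets of ordinary rows
of the squares $L_B$ in the class. Declare $(i,x_1,\ldots,x_K)$ an edge if
$x_1\cup\cdots\cup x_K\in\cF_i$. By (a)--(c), every degree is at least
$1-1/e+\eps/2-o(1)$. Proposition~\ref{prop:perfect} gives a perfect matching in
each of these hypergraphs.

By (b) and the events $E_i$, the extra rows also lie in their assigned
families. Lemma~\ref{lem:frame} now gives the required Latin square.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}

\begin{proof}
We first show that, for fixed $\eps>0$ and large $n$,
\begin{equation}\label{eq:almost}
   \delta_1(\cF)\ge1-1/e+\eps
   \quad\Longrightarrow\quad
   \nu(\cF)\ge n-n^{1-1/2000}.
\end{equation}
Take a uniformly random $K$-frame and the squares $\Lambda_B$, and put
$f=\mathbf1_{\cF}$. Call a row $x$ of some $\Lambda_B$ \emph{bad} if
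$p(x)<1-1/e+\eps/2$. By Proposition~\ref{prop:rare} with $t=1$, the expected
number of bad rows is $O(K^2q\cdot K^{-3/2})=O(n^{1-1/1000})$.

In each class, form the $K$-partite hypergraph of those tuples of ordinary rows
that contain a bad row or have their union in $\cF$. Bad rows have degree $1$.
By Lemma~\ref{lem:blocks}(ii) and \eqref{eq:product}, w.o.p.\ every other row
has degree at least $1-1/e+\eps/2-o(1)$. Proposition~\ref{prop:perfect} and
Lemma~\ref{lem:frame} then give a Latin square. Discarding its extra rows and
the rows that contain a bad row proves \eqref{eq:almost}.

Now suppose that $\delta_t(\cF)\ge1-e^{-s/n}+\eps$, where $t=2$ in case (i) and
$t=1$ in case (ii). Put
\[
   u=n-s\quad\text{if }t=2,\qquad
   u=\lfloor n-s-n^{1-1/2000}\rfloor\quad\text{if }t=1.
\]
Choose $u$ independent uniformly random cells. Let $\cF'$ be the union of $\cF$
and the family of all permutations containing a chosen cell.

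Fix the $t$-coset of a partial permutation $y$. Let $Y$ be the proportion of
its members that lie outside $\cF$ and contain no chosen cell outside $y$. Then
\[
   \E Y\le(e^{-s/n}-\eps)\Bigl(1-\frac{n-t}{n^2}\Bigr)^{u}
      \le\frac{1-\eps}e+o(1).
\]
Changing one chosen cell changes $Y$ by at most $1/(n-t)$. By Azuma's
inequality and a union bound over the cosets, some choice of cells gives
$\delta_t(\cF')\ge1-1/e+\eps/3$.

Theorem~\ref{thm:latin} for $t=2$, or \eqref{eq:almost} for $t=1$, now gives a
matching of size at least $s+u$ in $\cF'$. At most $u$ of its members contain a
chosen cell, and the others belong to $\cF$. Hence $\nu(\cF)\ge s$.
\end{proof}

\section{Concluding remarks}

The constant $1-1/e$ in Theorem~\ref{thm:latin} is determined by
Theorem~\ref{thm:feige}. With Feige's original bound~\cite{Feige} in its place,
the same proof gives the constant $12/13$.

The proof for Latin squares uses $2$-cosets because the exponent $5/2$ in
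Proposition~\ref{prop:rare} permits a union bound over the $K^2$ blocks. Under
a condition on $1$-cosets alone, membership in $\cF$ may be decided by the pair
$(\sigma(1),\sigma^{-1}(1))$. A positive proportion of the bijections on a
block containing the cell $(1,1)$ may then have no extension in $\cF$. This
obstructs our construction, but we know of no counterexample to the statement.

\begin{problem}
For fixed $\eps>0$ and large $n$, does $\delta_1(\cF)\ge1-1/e+\eps$ imply that
$\cF$ contains a Latin square? More precisely, for fixed $t$ and all $s\le n$,
determine the exact maximum of $\delta_t(\cF)$ subject to $\nu(\cF)<s$, and the
families that attain it.
\end{problem}

\end{document}
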